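\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PK}{\mathcal P_K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Critical points on the set of approximation]
{Approximation by polynomials whose critical points lie on the set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Mergelyan's theorem by requiring every critical point of the
approximating polynomial to lie on the set of approximation. On a line segment
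this is possible only for functions with collinear values. We prove that the
segment is the only exception among rectifiable arcs, quasiarcs, closed
quasidisks, and full continua with piecewise $C^1$ boundary and no inward cusps.
The proofs use polynomials with random roots and a local modification of the
Fekete polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be compact and full, meaning that $\C\setminus K$ is connected.
Mergelyan's theorem says that polynomials are dense in $\mathcal A(K)$, the space
of continuous functions on $K$ that are holomorphic in its interior. It does not
locate the critical points of the approximants, although these points govern the
global mapping properties of a polynomial and its dynamics. C.~Bishop and
Lazebnik \cite{BL} proved that the critical points can be confined to any domain
containing $K$. D.~Bishop \cite{B} then dispensed with the surrounding domain in
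one case: if $K$ is a real interval and $f$ is real valued, all the critical
points can be placed in $K$ itself. See \cite{BB} for refinements.

That theorem is false for complex-valued functions. If $p$ has only real critical
points, then $p'$ is a constant times a real polynomial, so $p$ maps $\R$ into a
line. Hence $x+ix^2$ is not a limit of such polynomials. This might suggest that
the positive result is special to real polynomials. We show that it is the
failure that is special.

A continuum $K$ has \emph{bounded turning} if any two points $x,y\in K$ lie in a
subcontinuum of diameter at most $C|x-y|$. A \emph{quasiarc} is a Jordan arc of
bounded turning, and a \emph{quasidisk} is the inside of a Jordan curve of bounded
turning. We call $K$ \emph{tame} if it has bounded turning and $\partial K$ is a
finite graph whose edges are quasiarcs. Length means one-dimensional Hausdorff
measure. Our main result is the following.

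\begin{thm}[Critically constrained Mergelyan theorem]\label{main}
Let $K\subset\C$ be a full continuum that is not a point or a line segment.
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $K$ has finite length;
\item[(b)] $K$ is tame and $\partial K$ has finite length;
\item[(c)] $K$ is a quasiarc or a closed quasidisk.
\end{enumerate}
Then for every $f\in\mathcal A(K)$ and $\epsilon>0$ there is a polynomial $p$ with
$\|f-p\|_K<\epsilon$ and
\[ \CP(p):=\{z\in\C:p'(z)=0\}\subset K. \]
\end{thm}

By (a), on a rectifiable arc other than a segment, \emph{every} continuous
complex-valued function can be approximated in this way. The arc may be straight
except for an arbitrarily small hook. Case (b) allows any finite arrangement of
solid pieces and thin arcs whose boundary is piecewise $C^1$ with no inward
cusps. Case (c) includes the snowflake arc and the closed snowflake domain. In
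all cases the critical values of $p$ lie within $\epsilon$ of $f(K)$.
Connectedness cannot be omitted; see \cite[Section 13]{B}.

We do not prove the theorem for all full continua, although we expect it to hold.
It does hold for most of them, in the sense of Baire category.

\begin{cor}\label{generic}
In the space of plane continua with the Hausdorff metric, the conclusion of
Theorem \ref{main} holds on a dense $G_\delta$ set.
\end{cor}

Theorem \ref{main} is a statement about the roots of $p'$, and approximation by
polynomials with restricted roots has a long history. MacLane \cite{Mac} and
Korevaar \cite{Kor} proved that a zero-free holomorphic function on a bounded
simply connected domain is a locally uniform limit of polynomials with roots on
the boundary. Chui \cite{Ch1,Ch2} and Rubinstein and Saff \cite{RS} studied
bounded convergence of such polynomials. Integrating their results gives Theorem
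\ref{main} for the closed disk. These results concern convergence at interior
points. On an arc there are no such points, and $p'$ has to oscillate rapidly.
As in \cite{B}, we therefore ask only that it converge weakly.

We use two constructions. For tame sets we start from a polynomial $u$, cut
$\partial K$ into pieces of nearly equal harmonic measure, and put one root at
random in each piece. This is a randomized form of the classical distribution of
roots along a curve, and on the disk it imitates the polynomials used in
\cite{RS}. In the interior of $K$ the resulting polynomials converge to $u$. Along
a thin arc the two sides of the arc can resonate, and we obtain weak limits of the
form $h+\lambda\bar h$. On a real segment $\lambda=1$, which is why only real
functions appear there. Multiplying by $v=\prod(z-b_l)^{N_l}$ with $b_l\in K$
keeps the roots in $K$ and in effect replaces $\lambda$ by $\lambda v/\bar v$.
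If the points $b_l$ are not collinear, this can be made weakly small.

For sets without interior we approximate $f$ by a step function instead.
Deleting a bounded number of roots from a Fekete polynomial creates a sharp peak.
We show that the roots can be chosen so that the integral across the peak is
comparable to its height times its width. The antiderivative then jumps at the
peak and is nearly constant elsewhere. A fixed polynomial factor gives the jumps
their required sizes and directions, and this is again where we use that $K$ is
not straight. This argument needs regularity only at finitely many points.

Section \ref{map sec} collects facts about the exterior conformal map. The rest
of the paper has three parts. Part I, Sections \ref{random sec}--\ref{conj sec},
treats tame sets and quasidisks. Part II, Sections
\ref{gate sec}--\ref{assemble sec}, treats sets of finite length and quasiarcs.
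Part III, Section \ref{generic sec}, proves Corollary \ref{generic} and states
what remains open.

We write $\PK$ for the set of nonzero polynomials with all roots in $K$. It is
closed under multiplication. The letters $c,C$ denote positive constants that may
change from line to line, and $a\simeq b$ means $ca\le b\le Ca$.

\section{The exterior conformal map}\label{map sec}

The continua in Theorem \ref{main} are locally connected. We scale $K$ to have
logarithmic capacity $1$, so that $2\le\diam K\le4$. Let $\Omega=\C\setminus K$,
and let $\Psi(w)=w+O(1)$ be the conformal map of $\{|w|>1\}$ onto $\Omega$. Write
\[ \Psi(t,\theta)=\Psi(e^{t+i\theta}),\qquad \psi(\theta)=\Psi(0,\theta). \]
Then $\psi$ is continuous and parametrizes $\partial K$. The Green function is
$g=\log|\Psi^{-1}|$, extended by zero on $K$.

We use the following standard facts; see \cite{Dur,Gam,GM,Pom}. Every polynomial
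$F$ satisfies the Bernstein--Walsh inequality
\begin{equation}\label{BW}
|F(z)|\le e^{g(z)\deg F}\|F\|_K .
\end{equation}
For $x\in K$ and $r\le R\le1$, Beurling's estimate gives
\begin{equation}\label{Beurling}
\sup_{D(x,r)}g\le C(r/R)^{1/2}\sup_{D(x,R)}g .
\end{equation}
By the Walsh--Lebesgue theorem, real parts of polynomials are dense in the real
continuous functions on $\partial K$. For $z\in K$ the function
\[ \Lambda_z(w)=\log\frac{\Psi(w)-z}{w},\qquad \Lambda_z(\infty)=0, \]
belongs to the Hardy space $H^1$ of the exterior disk. Finally, if $\partial K$
has finite length, then $\Psi'\in H^1$. In that case $\psi$ is absolutely
continuous, $\Psi'$ has finite nonzero radial limits almost everywhere, and a set
of parameters is null if and only if its image under $\psi$ has zero length.

For an interval $I$ with center $\theta$ and length $|I|\le2\pi$, put
\[ r(I)=\dist(\Psi(|I|,\theta),K),\qquad
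\mathrm{Box}(I)=\Psi([0,|I|]\times I). \]
By Koebe's theorems, $r(I)\simeq r(I')$ when $|I|\simeq|I'|$ and
$\dist(I,I')\le C|I|$. Iterating this gives
\begin{equation}\label{lower}
r(I)\ge c(|I|/|J|)^Cr(J)\qquad\text{for }I\subset J .
\end{equation}
If $K$ has bounded turning, then $\Omega\cup\{\infty\}$ is a John domain
\cite{NV}, and hence \cite[Section 5.2]{Pom}
\begin{equation}\label{John}
\diam\psi(I)\simeq\diam\mathrm{Box}(I)\simeq r(I).
\end{equation}

\begin{lemma}\label{layer}
If $K$ has bounded turning, there is an $\eta>0$ with the following property. If
$I_j$ are non-overlapping subintervals of $J$ with $|I_j|\simeq\delta|J|$, then
$\sum_j r(I_j)^2\le C\delta^\eta r(J)^2$.
\end{lemma}

\begin{proof}
Let $a_k$ be the sum of $r(I)^2$ over the dyadic subintervals $I\subset J$ of
generation $k$. The sets $\Psi([|I|/2,|I|]\times I)$ do not overlap, lie in
$\mathrm{Box}(J)$, and have area comparable to $r(I)^2$. So (\ref{John}) gives
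$\sum_{l\ge0}a_l\le Ca_0$. Applying this to each interval of generation $k$ gives
$\sum_{l\ge k}a_l\le Ca_k$. Thus the tails, and hence the $a_k$, decay
geometrically. Now compare each $I_j$ with a dyadic interval of comparable length
that it meets.
\end{proof}

\section{Placing the roots at random}\label{random sec}

In this section $K$ is tame. We build random elements of $\PK$, estimate their
moments, and prove Theorem \ref{main} for quasidisks.

The parameter circle is a finite union of closed intervals, which we call
\emph{sides}, each mapped homeomorphically by $\psi$ onto an edge of $\partial K$.
Each edge comes from one or two sides. Since the edges are quasiarcs,
(\ref{John}) gives
\begin{equation}\label{side}
|\psi(\theta)-\psi(\tau)|\simeq r([\tau,\theta])
\qquad\text{for $\theta,\tau$ in the same side.}
\end{equation}

Fix a nonzero polynomial $u$ of degree $d$. Constants may depend on $K$ and $u$.
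Let $\alpha$ run over the roots of $u$ in $\Omega$, with multiplicity, and put
$w_\alpha=\Psi^{-1}(\alpha)$. Let $W$ be the outer function on $|w|>1$ with
$|W(e^{i\theta})|=|u(\psi(\theta))|$ and $W(\infty)>0$. Since $e^{\Lambda_z}$ is
outer for $z\in K$, there is a unimodular constant $\xi$ such that
\[ W(w)=\xi\,u(\Psi(w))\,w^{-d}\prod_\alpha\frac{1-\bar w_\alpha w}{w-w_\alpha}. \]
For large $n$, and for either choice of sign, define
\[ B(\theta)=\pm e^{in\theta}\,W(e^{i\theta})/u(\psi(\theta)). \]
We use the plus sign unless we say otherwise. This is a finite Blaschke product,
so $B=e^{i\beta}$ with $\beta$ smooth, and
\[ d\mu:=\frac{\beta'\,d\theta}{2\pi}
=(n-d)\frac{d\theta}{2\pi}+\sum_\alpha d\omega_\alpha, \]
where $\omega_\alpha$ is harmonic measure for the exterior disk at $w_\alpha$. In
particular $\beta'=n+O(1)$.

The points where $B=1$ divide one period into intervals $I_j$ with $\mu(I_j)=1$
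and $|I_j|\simeq1/n$. Choose independent random points $\Theta_j\in I_j$ with law
$\mu|_{I_j}$. For $z\in K$ let
$\ell_z(\theta)=\Lambda_z(e^{i\theta})+i\theta$. This is a branch of
$\log(\psi(\theta)-z)$, continuous wherever $\psi(\theta)\ne z$. Set
\[ X_j(z)=(\psi(\Theta_j)-z)\exp\Big(-\int_{I_j}\ell_z\,d\mu\Big),\qquad
q_n=u\prod_jX_j . \]
The Poisson formula gives $\int\Lambda_z\,d\mu=\sum_\alpha\Lambda_z(w_\alpha)$.
Therefore
\[ q_n(z)=\mathrm{const}\cdot\frac{u(z)}{\prod_\alpha(\alpha-z)}
\prod_j(\psi(\Theta_j)-z), \]
with a nonzero constant, and so $q_n\in\PK$.

Put $d_j=\diam\psi(I_j)$ and $\delta_j(z)=d_j/(d_j+\dist(z,\psi(I_j)))$. By Lemma
\ref{layer}, $\sum d_j^2\to0$ as $n\to\infty$.

\begin{lemma}\label{sum}
For all $z\in K$ we have $\sum_j\delta_j(z)^2\le C$. If $z$ is not a vertex of
$\partial K$, then the sum over the $I_j$ at distance at least $M/n$ from
$\psi^{-1}(z)$ is at most $CM^{-\eta}+o(1)$ as $n\to\infty$.
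\end{lemma}

\begin{proof}
Only boundedly many $I_j$ contain an endpoint of a side. For a side $S$, let
$\tau\in S$ minimize $|\psi(\tau)-z|$. By (\ref{side}),
\begin{equation}\label{nearest}
|\psi(\theta)-z|\ge\tfrac12|\psi(\theta)-\psi(\tau)|\ge c\,r([\tau,\theta])
\qquad(\theta\in S).
\end{equation}
So by Lemma \ref{layer}, the $I_j\subset S$ at distance between $2^k/n$ and
$2^{k+1}/n$ from $\tau$ contribute at most $C2^{-\eta k}$. Summing over $k$ and
$S$ proves the first claim. For the second, the sides whose images miss $z$ and
the intervals at the endpoints of sides contribute $o(1)$, because
$\sum d_j^2\to0$.
\end{proof}

\begin{lemma}\label{factor}
For $z\in K$ we have $|X_j(z)-1|\le C\delta_j(z)$ and
$|\E X_j(z)-1|\le C\delta_j(z)^2$.
\end{lemma}

\begin{proof}
If $\delta_j\le1/4$, then $\ell_z$ oscillates by at most $C\delta_j$ on $I_j$.
Thus $X_j=e^Y$ with $\E Y=0$ and $|Y|\le C\delta_j$, and both estimates follow.

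If $\delta_j>1/4$, it suffices to bound $|X_j|$. We have
$|\psi(\Theta_j)-z|\le4d_j$. The interval $I_j$ meets at most two sides. On each
of the two pieces, the argument for (\ref{nearest}), together with (\ref{lower}),
gives a point $\tau$ with $|\psi(\theta)-z|\ge c(n|\theta-\tau|)^Cd_j$. Hence
$\int_{I_j}\log|\psi-z|\,d\mu\ge\log d_j-C$.
\end{proof}

\begin{cor}\label{moments}
For $z,z'\in K$ we have $\E|q_n(z)|^4\le C$ and
\[ |\mathrm{Cov}(q_n(z),q_n(z'))|\le C\sum_j\delta_j(z)\delta_j(z'). \]
The covariance tends to zero if $z\ne z'$. If $z$ is an interior point of $K$,
then $\E|q_n(z)-u(z)|^2\to0$.
\end{cor}

\begin{proof}
Lemma \ref{factor} gives $\E|X_j|^4\le1+C\delta_j^2$ and
$|\mathrm{Cov}(X_j(z),X_j(z'))|\le C\delta_j(z)\delta_j(z')$. The two estimates
follow from independence and Lemma \ref{sum}, on writing the covariance as a
telescoping difference of two products. If $z\ne z'$ and $n$ is large, each
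$\psi(I_j)$ is at distance at least $|z-z'|/3$ from one of the two points. The sum
then tends to zero by the Cauchy--Schwarz inequality. At an interior point
$\sum\delta_j^2\to0$, so the variance tends to $0$ and $\E q_n\to u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for closed quasidisks]
A closed quasidisk is tame. By Mergelyan's theorem we may assume that $f$ is a
nonconstant polynomial. Take $u=f'$. By Corollary \ref{moments}, H\"older's
inequality and dominated convergence, $\E\int_K|q_n-f'|^3\,dx\,dy\to0$.
Quasidisks are Sobolev extension domains \cite{Jon}, so Morrey's inequality gives
$\diam F(K)\le C\|F'\|_{L^3(K)}$ for every polynomial $F$. Hence some realization
of some $q_n$ has an antiderivative within $\epsilon$ of $f$ on $K$.
\end{proof}

\section{Computing the weak limit}\label{mean sec}

In this section and the next, $K$ is tame and $\partial K$ has finite length. We
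regard polynomials as functions of $\theta$ by composing them with $\psi$. Apart
from the vertices, each point of $\partial K$ has one or two preimages. Let
$\Sigma$ be the set of parameters $\theta$ for which there is a second preimage
$\theta^*$. The involution $\theta\mapsto\theta^*$ of $\Sigma$ preserves null
sets. For a function $F$ we write $F^*(\theta)=F(\theta^*)$ on $\Sigma$ and
$F^*=0$ off $\Sigma$.

\begin{lemma}\label{mean}
We have $\E q_n-u\,(1+B)(1+B^*)\to0$ boundedly and almost everywhere.
\end{lemma}

\begin{proof}
Boundedness follows from Corollary \ref{moments}. For almost every parameter, the
image $z$ is not a vertex, and $\psi$ has a nonzero derivative at each preimage
$\tau$ of $z$. Fix such $z$ and $\tau$.

The function $(\Psi(w)-z)/(w-e^{i\tau})$ is a bounded function divided by an outer
function. Its boundary values are bounded, and are continuous and nonzero at
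$e^{i\tau}$. By Smirnov's theorem it is bounded, and so it is continuous at
$e^{i\tau}$ in the closed exterior disk. Thus
$\Lambda_z(w)-\log(1-e^{i\tau}/w)$ has a limit at $e^{i\tau}$. It follows that
\[ \ell_z(\theta)=\log(-i\psi'(\tau))+\log\big(i(\theta-\tau)\big)+o(1)
\qquad(\theta\to\tau), \]
for some value of the first logarithm and the principal value of the second.

Use $x=\beta(\theta)/2\pi$ as a coordinate, shifted by an integer so that $\tau$
corresponds to some $x_0\in[0,1)$ and $I_j$ corresponds to $[j-1,j]$. For fixed
$j$,
\[ \E X_j(z)=i(j-\tfrac12-x_0)
\exp\Big(-\int_{j-1}^j\log\big(i(x-x_0)\big)dx\Big)+o(1). \]
The product of the main terms over $-M<j\le M$ equals
\[ \prod_{j=1}^M\big((j-\tfrac12)^2-x_0^2\big)\cdot
\exp\Big(i\pi x_0-\int_{-M}^M\log|x-x_0|\,dx\Big). \]
By Stirling's formula and the product formula for the cosine, this tends as
$M\to\infty$, uniformly in $x_0$, to
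$2\cos(\pi x_0)e^{i\pi x_0}=1+B(\tau)$. By Lemmas \ref{sum} and \ref{factor}, the
factors not associated in this way with a preimage of $z$ have product
$1+O(M^{-\eta})+o(1)$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

Let $ds=|\psi'|\,d\theta$. On $L^2(ds)$ consider the norm
\[ \|F\|_*=\sup_{0\le\theta\le2\pi}\Big|\int_0^\theta F\psi'\Big|, \]
and let $\mathcal S$ be the closure of $\PK$ in this norm. By the maximum
principle, a polynomial $f$ satisfies the conclusion of Theorem \ref{main} if
$f'\in\mathcal S$. The set $\mathcal S$ need not be a linear space, but it has two
useful properties.
\begin{enumerate}
\item[(S1)] It contains the weak limit in $L^2(ds)$ of any weakly convergent
sequence of its elements. Indeed, the antiderivatives are equicontinuous and
converge pointwise.
\item[(S2)] It is invariant under multiplication by any $v\in\PK$. Indeed,
integration by parts gives $\|vF\|_*\le C_v\|F\|_*$.
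\end{enumerate}
For uniformly bounded sequences, weak convergence in $L^2(ds)$ is the same as
weak-$\ast$ convergence in $L^\infty$. Fix a sequence of integers $n$ along which
$\mathbf 1_\Sigma e^{in(\theta+\theta^*)}$ has a weak limit $\lambda$. The
function $\lambda$ does not depend on $u$.

\begin{prop}\label{weak}
For every nonzero polynomial $u$ we have $u+\lambda WW^*/u\in\mathcal S$.
\end{prop}

\begin{proof}
We have
\[ u(1+B)(1+B^*)=u+e^{in\theta}W
+\mathbf 1_\Sigma\big(e^{in\theta^*}W^*+e^{in(\theta+\theta^*)}WW^*/u\big). \]
The second and third terms tend weakly to zero by the Riemann--Lebesgue lemma. So
by Lemma \ref{mean}, $\E q_n$ tends weakly to $u+\lambda WW^*/u$ along our
sequence. By Corollary \ref{moments} and dominated convergence,
$\E\|q_n\|^2_{L^2(ds)}\le C$, and $\E|\la q_n-\E q_n,\phi\ra|^2\to0$ for each
$\phi\in L^2(ds)$. Apply Markov's inequality with a countable dense set of
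functions $\phi$. This gives realizations of $q_n$ that are bounded in $L^2(ds)$
and have the same weak limit as $\E q_n$. Now use (S1).
\end{proof}

\section{Removing the conjugate term: Proof of Theorem \ref{main}(b)}
\label{conj sec}

The expression in Proposition \ref{weak} simplifies when $|u|$ is nearly $1$ on
$\partial K$. The next lemma supplies enough such polynomials. It is an analogue
of Carath\'eodory's theorem on approximation by Blaschke products, which is also
used in \cite{BL}. The proof borrows the idea of Aleksandrov's construction of
inner functions \cite{Al}.

\begin{lemma}\label{inner}
If $h$ is a polynomial with $\|h\|_K<1$, there are nonzero polynomials $u_k$ that
converge weakly to $h$, with $\|u_k\|_K\le1+o(1)$ and
$\int\log|u_k|\,d\theta\ge-o(1)$.
\end{lemma}

\begin{proof}
Carry out the construction of Section \ref{random sec} with $u=1$ and with both
signs in $B$. Let $J_n$ be the difference of the two polynomials $\E q_n$, divided
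by a constant so that $\|J_n\|_K\le1$. By Lemma \ref{mean}, $J_n$ differs from
$c(e^{in\theta}+\mathbf 1_\Sigma e^{in\theta^*})$ by a term tending to zero
boundedly and almost everywhere. Thus $J_n\to0$ weakly. Since
$\theta\ne\theta^*$, averaging over $n$ shows that every continuous $\chi$
satisfies
\[ \limsup_n\int|\chi J_n|^2d\theta\ge c^2\int|\chi|^2d\theta . \]

Fix a weakly open neighborhood of $h$, and let $\mathcal U$ be the set of
polynomials $u$ in it with $\|u\|_K<1$. Given $u\in\mathcal U$, the
Walsh--Lebesgue theorem provides a polynomial $\chi$ with
$(1-|u|)/4\le|\chi|\le(1-|u|)/2$ on $\partial K$. Then $u+\chi J_n\in\mathcal U$
for large $n$, and
\[ \limsup_n\int|u+\chi J_n|^2d\theta\ge
\int|u|^2d\theta+\frac{c^2}{16}\int(1-|u|)^2d\theta . \]
So if $u$ nearly maximizes $\int|u|^2d\theta$ over $\mathcal U$, then
$\int(1-|u|)^2d\theta$ is as small as we wish. We obtain polynomials $v_k$ with
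$\|v_k\|_K<1$, $v_k\to h$ weakly, and $|v_k|\to1$ in measure.

Let $\epsilon_k\to0$ so slowly that
$\int\log\max(|v_k|,\epsilon_k)\,d\theta\to0$. The mean of
$\log|v+\epsilon e^{i\phi}|$ over $\phi$ is $\log\max(|v|,\epsilon)$. Hence
$u_k=v_k+\epsilon_ke^{i\phi_k}$ has the required properties for a suitable
$\phi_k$.
\end{proof}

\begin{prop}\label{real}
For every polynomial $h$ we have $h+\lambda\bar h\in\mathcal S$.
\end{prop}

\begin{proof}
By (S2) we may assume $\|h\|_K<1$. Take $u_k$ from Lemma \ref{inner}, and let
$W_k$ be the corresponding outer functions. Then $|W_k|\le1+o(1)$ and
$W_k(\infty)\ge1-o(1)$, so $W_k\to1$ in $L^2(d\theta)$. Hence $W_k$, $W_k^*$ and
$|u_k|$ all tend to $1$ in measure on $\Sigma$. Since $|W_kW_k^*/u_k|=|u_k|$ on
$\Sigma$, it follows that $W_kW_k^*/u_k-\bar u_k\to0$ there, boundedly and in
measure. Now apply Proposition \ref{weak} and (S1).
\end{proof}

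For $K=[-2,2]$ we have $\theta^*=-\theta$ and $\lambda=1$. Proposition \ref{real}
then reduces to the approximation of real functions in \cite{B}. So far we have
not used the assumption that $K$ is not a segment.

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Mergelyan's theorem we may assume that $f$ is a polynomial. Choose
non-collinear points $b_1,b_2,b_3\in\partial K$. For $N\in\mathbb N^3$ put
$v_N=\prod_l(z-b_l)^{N_l}$ and $\phi_N=v_N/\bar v_N$. By Proposition \ref{real}
and (S2), every polynomial $G=v_Nh$ satisfies
\begin{equation}\label{twist}
G+\lambda\phi_N\bar G\in\mathcal S .
\end{equation}

We first remove the divisibility condition on $G$. By the Walsh--Lebesgue theorem
there are polynomials $P_{l,k}$ with $P_{l,k}(b_l)=1$ and $\|P_{l,k}\|_K\le2$ that
tend to zero on $\partial K\setminus\{b_l\}$ as $k\to\infty$. The polynomials
$f'\prod_l(1-P_{l,k})^{N_l}$ are divisible by $v_N$, and converge to $f'$
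boundedly and almost everywhere. So (\ref{twist}) holds for $G=f'$ and every $N$.

If $z\ne z'$, then some $b_l$ is off the line through $z$ and $z'$. Summing a
geometric series in $N_l$ shows that the average of
$\phi_N(z)\overline{\phi_N(z')}$ over $N\in\{1,\dots,M\}^3$ tends to zero as
$M\to\infty$. By dominated convergence, the average of
$|\int F\phi_N\,d\theta|^2$ tends to zero for every $F\in L^1$. Hence some
sequence of the functions $\phi_N$ tends weakly to zero. By (\ref{twist}) and
(S1), $f'\in\mathcal S$.
\end{proof}

\section{Finding gates}\label{gate sec}

From here through Section \ref{assemble sec}, $K$ is a \emph{dendrite}, that is, a
locally connected continuum containing no Jordan curve. Quasiarcs and full
continua of finite length are dendrites. In this section we find the points at
which our approximants will jump.

Let $\gamma\subset K$ be an arc and $A$ a positive integer. An interior point $a$
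of $\gamma$ is an \emph{$A$-gate} of $\gamma$ if for every small $t>0$ there are
$a_t\in K$, $\rho>0$ and $\zeta_\pm\in\Omega$, with $a_t\to a$ as $t\to0$, such
that
\begin{enumerate}
\item[(G1)] $g(\zeta_\pm)=t$ and $|\zeta_\pm-a_t|\le\rho\le A\dist(\zeta_\pm,K)$;
\item[(G2)] $g(z)\le At(1+|z-a_t|/\rho)^A$ whenever $g(z)\le1$;
\item[(G3)] the increment of $\log\frac{z-\zeta_+}{z-\zeta_-}$ along $\gamma$ is
$\pm2\pi i+o(1)$.
\end{enumerate}
A \emph{gate} is an $A$-gate for some $A$. Applying (\ref{Beurling}) at
$\zeta_+$, and (G2) at a point where $g=1$, we get
\begin{equation}\label{rho}
ct^2\le\rho\le Ct^{1/A}.
\end{equation}
In particular $\zeta_\pm\to a$. So $a$ is also an $A$-gate of any subarc of
$\gamma$ that contains it as an interior point.

\begin{lemma}\label{gates}
If $K$ has finite length or is a quasiarc, then every arc $\gamma\subset K$ has
uncountably many gates.
\end{lemma}

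\begin{proof}
Choose a $\psi$-preimage of each endpoint of $\gamma$. These two parameters divide
the circle into intervals $I_+$ and $I_-$. Each $\psi(I_\pm)$ contains $\gamma$,
because $K$ is a dendrite. The arc $\gamma$ and the images of the two radial rays
at the chosen parameters form a Jordan curve through $\infty$. This curve
separates $\Psi((0,\infty)\times I_+)$ from $\Psi((0,\infty)\times I_-)$. If
$\zeta_\pm$ lie in these two sets, then the increment of the logarithm in (G3)
along the whole curve is $\pm2\pi i$. If also $\zeta_\pm$ tend to an interior
point of $\gamma$, the increment along the rays tends to zero. So (G3) will hold
in both constructions below.

Suppose $K$ has finite length, and let $\omega$ be harmonic measure from
$\infty$. Almost every $a\in\gamma$, with respect to length, has two properties.
First, it has preimages $\theta_\pm\in I_\pm$ at which $\Psi'$ has finite nonzero
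radial limits. Second, $\omega(D(a,R))\le C_aR$ for all $R$, by the weak type
bound for the maximal function. Take $a_t=a$, $\zeta_\pm=\Psi(t,\theta_\pm)$, and
let $\rho$ be a large multiple of $t$. Then (G1) follows from Koebe's theorem. By
Jensen's formula, the mean of $g$ on $\partial D(a,R)$ is
$\int_0^R\omega(D(a,r))\,dr/r\le C_aR$. Since $g$ is nonnegative and subharmonic,
$g(z)\le CC_a|z-a|$, which gives (G2).

Now suppose $K$ is a quasiarc. The circle consists of two sides $S_\pm$, each
mapped homeomorphically onto $K$, and (\ref{side}) holds. Let
$\phi:S_+\to S_-$ be the homeomorphism with $\psi\circ\phi=\psi$. Let
$I\subset S_+$ be the open interval corresponding to $\gamma$. We claim that
$\psi(\theta)$ is a gate if $\theta\in I$ and there are $\theta_t\to\theta$ with
\begin{equation}\label{balance}
|\phi(\theta_t+t)-\phi(\theta_t)|\simeq t .
\end{equation}
Take $a_t=\psi(\theta_t)$, $\zeta_+=\Psi(t,\theta_t)$ and
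$\zeta_-=\Psi(t,\phi(\theta_t))$. Let $\rho$ be a large multiple of
$\diam\psi([\theta_t,\theta_t+t])$. Then (G1) follows from (\ref{John}).

To check (G2), let $z=\Psi(t',\tau)$ with $t\le t'\le1$. By (\ref{balance}) the
two sides play the same role, so assume $\tau\in S_+$. Let $J$ be the longer of
$[\theta_t,\tau]$ and the interval of length $t'$ centered at $\tau$. By
(\ref{John}) and (\ref{side}), $r(J)\le C|z-a_t|$. By Lemma \ref{layer},
$\rho\le C(t/|J|)^{\eta/2}r(J)$. Hence
$t'\le|J|\le Ct(|z-a_t|/\rho)^{2/\eta}$, which proves the claim.

If $\phi'$ is finite and nonzero on a subset of $I$ of positive measure, take
$\theta_t=\theta$ in that subset. Otherwise $\phi$ is singular on $I$. Every
subinterval of $I$ then contains a point where $\phi'=0$ and a point where
$|\phi'|=\infty$. By the intermediate value theorem, for all small $t$ it contains
a point $\theta_t$ with $|\phi(\theta_t+t)-\phi(\theta_t)|=t$. So in this case
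every point of $\psi(I)$ is a gate.
\end{proof}

\section{Making a Fekete polynomial jump}\label{jump sec}

In this section we divide a Fekete polynomial by a few of its linear factors, so
that its antiderivative jumps at a given gate. The first lemma belongs to the
theory of Dzyadyk kernels \cite{DS}. We include a short proof.

\begin{lemma}\label{peak}
There is an absolute constant $C_0\ge1$ with the following property. If
$0<t=g(\zeta)\le1$, there is a polynomial $T$ of degree at most $C_0/t$ with
$T(\zeta)=1$ and $\|T\|_K\le1/2$.
\end{lemma}

\begin{proof}
Suppose that $|T(\zeta)|\le2\|T\|_K$ for all $T$ of degree at most $m$. We must
show that $m\le C/t$. By the Hahn--Banach theorem, evaluation at $\zeta$ is
represented on these polynomials by a measure $\nu$ on $K$ with $\|\nu\|\le2$. The
function
\[ G(z)=1-(z-\zeta)\int\frac{d\nu(x)}{z-x} \]
is holomorphic in $\Omega$, equals $1$ at $\zeta$, and is $O(z^{-m-1})$ at
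infinity. Also $|G(z)|\le1+2|z-\zeta|/\dist(z,K)$.

Write $\zeta=\Psi(t,\theta_0)$, and let $z=\Psi(t/2,\theta)$ with
$|\theta-\theta_0|\le\pi$. The quantity $\log(1+|z-\zeta|/\dist(z,K))$ is at most
the distance from $z$ to $\zeta$ in the metric $|dz|/\dist(z,K)$. By Koebe's
theorem this metric is at most $4|dw|/(|w|-1)$. Hence
$\log|G(z)|\le C\log(2+|\theta-\theta_0|/t)$. The Poisson integral of this bound
at $\zeta$ is at most an absolute constant. Since $\log|G|+mg$ is subharmonic on
$\{g>t/2\}\cup\{\infty\}$, we get $mt\le mt/2+C$.
\end{proof}

Fix an $A$-gate $a$ of $\gamma$. In this section all constants depend only on $A$,
and $t$ is sufficiently small. Put
\[ \sigma=4A+3,\qquad L=2\sigma+1,\qquad k=AL+2,\qquad
\la z\ra=1+|z-a_t|/\rho . \]
Note that $k\ge\sigma+2A+1$. For $x\in K$ let $D_x$ be the disk about $x$ of
radius $r_x=\kappa\rho\la x\ra^{-2A}$, and let $U=\bigcup_{x\in K}D_x$. By (G2),
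and (\ref{Beurling}) with $R=\rho$, we can fix $\kappa=\kappa(A)\le1/(2A)$ so that
\begin{equation}\label{small g}
g\le t/(4C_0)\quad\text{on }U .
\end{equation}

Call $Y\subset K$ \emph{sparse} if $|x-y|\ge c\min(r_x,r_y)$ for distinct
$x,y\in Y$. Comparing areas, at most $CR^{4A+2}$ points of $Y$ satisfy
$\la y\ra\le R$. Together with (\ref{rho}) this gives
\begin{equation}\label{sparse}
\sum_{y\in Y,\ \la y\ra\ge R}\la y\ra^{-\sigma}\le C/R\quad(R\ge1),
\qquad \#Y\le Ct^{-2\sigma}.
\end{equation}
Fix a maximal set $Y$ that is sparse with $c=1$. The disks $D_y$, $y\in Y$, then
cover $K$. If $F$ is holomorphic on the simply connected domain $\{g<t\}$ and
$E\subset K$ is a continuum, let $\osc(F,E)$ be the diameter of the image of $E$
under an antiderivative of $F$. The disks that meet $E$ have connected union, so
\begin{equation}\label{osc}
\osc(F,E)\le2\rho\sum_{y\in Y,\ D_y\cap E\ne\emptyset}\ \sup_{D_y}|F| .
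\end{equation}
In particular, $\osc(F,K)\le C$ if $|F|\le\rho^{-1}\la z\ra^{-\sigma}$ on $U$.
This lets us estimate integrals along $\gamma$ even when $\gamma$ is not
rectifiable. Such integrals are always understood as increments of an
antiderivative.

Recall that Fekete points $z_0,\dots,z_n\in K$ maximize
$\prod_{i<j}|z_i-z_j|$. Let $Q$ be a polynomial of degree $n+1$ with these roots,
normalized by $\|Q\|_K=1$. Maximality implies that the Lagrange basis polynomials
are bounded by $1$ on $K$, that is,
\begin{equation}\label{Fekete}
|Q(z)|\le|Q'(z_j)|\,|z-z_j|\qquad(z\in K,\ 0\le j\le n).
\end{equation}

\begin{prop}\label{jump}
There is an $N=N(A)$ such that the following holds with $n=\lceil N/t\rceil$. The
polynomial $Q$ has a monic divisor $\Pi$ of degree $k+1$, with roots in
$D(a_t,C\rho)$, and there is a number $H\in[\rho/4,C]$, such that
\[ |Q/\Pi|\le CH\rho^{-k-1}\la z\ra^{-k}\ \text{ on }U,\qquad
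\Big|\int_\gamma\frac Q\Pi\,dz\Big|\ge cH\rho^{-k}. \]
\end{prop}

\begin{proof}
We use $(z-a_t)/\rho$ as the coordinate, and still call it $z$. Thus $a_t=0$,
$\rho=1$ and $\la z\ra=1+|z|$.

\emph{Step 1: a polynomial that jumps, with no condition on its roots.}
Let $V=(z-\zeta_+)^{-k}(z-\zeta_-)^{-k}$. By (G1), $|V|\simeq\la z\ra^{-2k}$ on
$U$. We have $|\zeta_+-\zeta_-|\ge1/A$. Otherwise the segment joining the two
points would miss $K$, and the increment in (G3) would tend to zero. An
antiderivative of $V$ is a multiple of $\log\frac{z-\zeta_+}{z-\zeta_-}$ plus a
rational function vanishing at $\infty$. The multiple is the residue of $V$ at
$\zeta_+$, which has modulus
$\binom{2k-2}{k-1}|\zeta_+-\zeta_-|^{1-2k}\ge2^{1-2k}$. In our coordinate the
endpoints of $\gamma$ tend to $\infty$. So (G3) gives $|\int_\gamma V|\ge c$.

Let $T_\pm$ be given by Lemma \ref{peak} at $\zeta_\pm$. By (\ref{BW}) and
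(\ref{small g}), $|T_\pm|\le3/4$ on $U$. The function
\[ P=V\,(1-T_+^M)^k(1-T_-^M)^k \]
is a polynomial, and $|P-V|\le C(3/4)^M|V|$ on $U$. By (\ref{osc}) we can fix
$M=M(A)$ so that
\begin{equation}\label{P}
|P|\simeq\la z\ra^{-2k}\ \text{ on }U,\qquad\Big|\int_\gamma P\Big|\ge c .
\end{equation}
Take $N=4kMC_0$, so that $\deg P\le n/2$.

\emph{Step 2: dividing by a root.}
Suppose $\deg F\le n+1$ and $|F|\le\la z\ra^{-\nu}$ on $K$, where $\nu$ is an
integer with $0\le\nu\le k$. Applying (\ref{BW}) to $F$ and $z^\nu F$ shows that
$|F|\le C\la z\ra^{-\nu}$ on $U$. If also $F(y)=0$ for some $y\in K$, then the
Schwarz lemma on $D_y$ gives
\begin{equation}\label{divide}
\Big|\frac{F(z)}{z-y}\Big|\le\frac{C\la z\ra^{-\nu}}{\max(|z-y|,r_y)}
\qquad(z\in K).
\end{equation}
When $\la y\ra\le C$, the right side is at most $C\la z\ra^{-\nu-1}$. Apply
(\ref{divide}) to a Lagrange basis polynomial, which equals $1$ at one Fekete
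point and $0$ at the others. This shows that the Fekete points form a sparse set.

\emph{Step 3: there are Fekete points near the gate.}
Order the $z_j$ by increasing modulus. We claim that $\la z_k\ra\le C$. The
polynomial $P_1=P\prod_{j<k}(z-z_j)/\la z_j\ra$ has degree at most $n$, and
$|P_1|\le C\la z\ra^{-k}$ on $K$. Since $K$ meets every circle $|z|=r\le1$, there
is an $x\in K$ with $|x|\le1$ at distance at least $1/(2k)$ from
$z_0,\dots,z_{k-1}$. Then $|P_1(x)|\ge c$. Lagrange interpolation, (\ref{Fekete})
and (\ref{sparse}) give
\[ c\le\sum_{j\ge k}|P_1(z_j)|\le C/\la z_k\ra, \]
which proves the claim.

\emph{Step 4: choosing the last root.}
Let $H=|Q'(z_0)|$. Cauchy's estimate on $D_{z_0}$ gives $H\le C$. In the original
scale $\diam K\le4$, so (\ref{Fekete}) gives $H\ge\rho/4$. Put
$F=Q/\prod_{j<k}(z-z_j)$. By (\ref{Fekete}), $|Q/(z-z_0)|\le H$ on $K$. Then $k-1$
applications of (\ref{divide}) give $|F|\le CH\la z\ra^{1-k}$. For $j\ge k$ let
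$F_j=F/(z-z_j)$. One more application, followed by (\ref{osc}), gives
\begin{equation}\label{crude}
\Big|\int_\gamma F_j\Big|\le CH\la z_j\ra^{2A}.
\end{equation}

By (\ref{Fekete}), $Q/(z-z_j)$ is bounded on $K$ by $|Q'(z_j)|$. Its derivative at
$z_0$ has modulus $H/|z_0-z_j|$. Cauchy's estimate on $D_{z_0}$ therefore gives
$|Q'(z_j)|\ge cH/\la z_j\ra$, and so $|F'(z_j)|\ge cH\la z_j\ra^{-k-1}$. Since
$\deg P<\deg F$, Lagrange interpolation gives
\[ P=\sum_{j\ge k}\frac{P(z_j)}{F'(z_j)}\,F_j . \]
Integrating along $\gamma$ and using (\ref{P}), we get
\[ cH\le\sum_{j\ge k}\la z_j\ra^{1-k}\Big|\int_\gamma F_j\Big| . \]
By (\ref{crude}) and (\ref{sparse}), the terms with $\la z_j\ra>R$ contribute at
most $CH/R$. Choose $R=R(A)$ so that this is less than half the left side. Only
boundedly many terms remain. So some $j\ge k$ satisfies $\la z_j\ra\le R$ and
$|\int_\gamma F_j|\ge cH$. For this $j$, Step 2 gives $|F_j|\le CH\la z\ra^{-k}$
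on $U$. Let $\Pi$ have the roots $z_0,\dots,z_{k-1},z_j$, and return to the
original coordinate.
\end{proof}

\section{Prescribing finitely many values}\label{values sec}

Proposition \ref{jump} gives no control over the direction of the jump. We will
correct the jumps by multiplying by a fixed element of $\PK$, supplied by the
following lemma.

\begin{lemma}\label{values}
Let $K$ be a continuum not contained in a line, and let $Z_1,\dots,Z_m$ be
uncountable subsets of $K$. There are distinct points $a_i\in Z_i$ such that
$\{(v(a_1),\dots,v(a_m)):v\in\PK\}$ is dense in $\C^m$.
\end{lemma}

\begin{proof}
Given distinct points $a_i\in K$, let $G$ be the closure in
$(\C\setminus\{0\})^m$ of those value vectors that have no zero entry. This is a
multiplicative semigroup. We first show that it is a group.

Write $\mathrm{Log}\,x=(\log|x_i|)_i$. Constant polynomials show that
$\mathrm{Log}\,G$ contains all multiples of $(1,\dots,1)$. The polynomials $z-b$,
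with $b\in K$ tending to $a_i$, give directions converging to the negative $i$th
axis. Hence the convex cone generated by $\mathrm{Log}\,G$ is $\R^m$. For $x\in G$
write $-\mathrm{Log}\,x=\sum c_l\,\mathrm{Log}\,y_l$ with $y_l\in G$ and
$c_l\ge0$. The points $x_N=x^N\prod y_l^{\lfloor Nc_l\rfloor}$ stay in a compact
set. So there are $N<N'$ with $x_{N'}/x_N$ as close to the identity as we wish.
Since $x^{-1}x_{N'}/x_N\in G$, it follows that $x^{-1}\in G$.

If $G$ is a proper subgroup, some nontrivial character is trivial on it. Then
there are $\beta_i\in\R$ and $n_i\in\mathbb Z$, not all zero, such that
\begin{equation}\label{relation}
\sum_i\big(\beta_i\log|a_i-b|+n_i\arg(a_i-b)\big)\in2\pi\mathbb Z
\qquad(b\in K\setminus\{a_1,\dots,a_m\}).
\end{equation}
It remains to choose the $a_i$ so that no such relation holds. We may assume that
a relation holds for some choice of points. Its left side is locally a
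nonconstant harmonic function of $b$, with finitely many singular and critical
points. So there is a finite set $F$ such that, near each point of
$K\setminus F$, the set $K$ lies in a smooth curve.

Now consider any relation with all $a_i\notin F$. As $b\to a_i$ in $K$, the
quantity $2\arg(a_i-b)$ converges modulo $2\pi$, while $|a_i-b|$ takes every small
positive value. This forces $\beta_i=0$.

Fix non-collinear points $b_1,b_2,b_3\in K$, and choose the $a_i$ one at a time,
avoiding $F$, the $b_l$ and the earlier choices. Suppose $a_1,\dots,a_{i-1}$ have
been chosen, and consider an integer vector whose last nonzero entry is $n_i$. The
relation (\ref{relation}) at $b=b_l$ confines $a_i$ to finitely many lines through
$b_l$. No line contains all three $b_l$, so only finitely many $a_i$ satisfy all
three conditions. Thus only countably many points of $Z_i$ have to be avoided.
\end{proof}

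\section{Assembling the jumps}\label{assemble sec}

By Lemma \ref{gates}, the next result gives the remaining cases of Theorem
\ref{main}.

\begin{thm}\label{dendrite}
Let $K$ be a dendrite that is not contained in a line, and suppose that every arc
in $K$ has uncountably many gates. Then every continuous $f:K\to\C$ is a uniform
limit of polynomials $p$ with $\CP(p)\subset K$.
\end{thm}

\begin{proof}
For a finite tree $\mathcal T\subset K$, let $\varpi:K\to\mathcal T$ send $z$ to
the first point of $\mathcal T$ on the arc from $z$ to $\mathcal T$. This is a
continuous retraction with connected fibers, and $\mathcal T$ can be chosen to
make it uniformly close to the identity \cite[Chapter X]{Nad}. So we can choose
$\mathcal T$, and divide it into oriented edges $e$, such that $f$ oscillates by
less than $\epsilon$ on each $\varpi^{-1}(e)$. Let $\Delta_e$ be the increment of
$f$ along $e$.

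Fix $A$ so that every edge has uncountably many $A$-gates. Below, $c$ and $C$
depend only on $A$. Let $m$ be a large integer, depending only on $A$, to be fixed
at the end. Choose $m$ such gates on each edge, so that the whole collection
$\{a_i\}$ satisfies the conclusion of Lemma \ref{values}. Divide each edge into
$m$ consecutive arcs $\gamma_i$, with $a_i$ interior to $\gamma_i$. The continua
$E_i=\varpi^{-1}(\gamma_i)$ cover $K$, and $E_i$ contains no $a_l$ with $l\ne i$.

For small $t$, apply Proposition \ref{jump} at each $a_i$, always with the same
polynomial $Q$. We add a subscript $i$ to the resulting objects. Define $R_i$ by
\[ H_i\rho_i^{-k}R_i^{k+1}=t^{-L}. \]
The bounds on $H_i$ and (\ref{rho}) show that $R_i/\rho_i\to\infty$ and
$R_i^{k+1}\le Ct^{-L+(k-1)/A}\to0$. Choose $y_i\in K$ with $|y_i-a_{i,t}|=R_i$,
and put
\[ q=t^LQ\prod_i\frac{(z-y_i)^{k+1}}{\Pi_i},\qquad
F_i=t^L(a_{i,t}-y_i)^{k+1}\frac Q{\Pi_i}. \]
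The $\Pi_i$ have disjoint sets of roots, so $q\in\PK$. By Proposition \ref{jump}
and (\ref{osc}),
\begin{equation}\label{Fi}
|F_i|\le C\rho_i^{-1}\la z\ra_i^{-k}\ \text{ on }U_i,\qquad
\osc(F_i,K)\le C,\qquad\Big|\int_{\gamma_i}F_i\Big|\ge c .
\end{equation}
Pass to a sequence $t\to0$ along which each $\int_{\gamma_i}F_i$ converges to a
limit $s_i$. Then $|s_i|\ge c$.

We claim that for every fixed polynomial $v$,
\begin{equation}\label{local}
\osc\big(vq-v(a_i)F_i,\,E_i\big)\to0 .
\end{equation}
Consider those disks of the cover for the $i$th gate that meet $E_i$. They stay
away from the other gates, so on them the factors of $q$ with index $l\ne i$ tend
uniformly to $1$. Thus
\[ q=(1+o(1))\Big(\frac{z-y_i}{a_{i,t}-y_i}\Big)^{k+1}F_i \]
on these disks. Where $|z-a_{i,t}|\le R_i$, this gives $|q|\le C|F_i|$. Where
$|z-a_{i,t}|\ge R_i$, we have $|z-y_i|^{k+1}\le C|\Pi_i|$, and hence
$|q|\le Ct^L|Q|\le Ct^L$. Therefore
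\[ |vq-v(a_i)F_i|\le C_v\big(\rho_i^{-1}\la z\ra_i^{-k}+t^L\big). \]
Moreover, for each fixed $R$ the left side is $o(\rho_i^{-1})$ where
$\la z\ra_i\le R$. By (\ref{osc}) and (\ref{sparse}), the oscillation in
(\ref{local}) is at most $o(1)+C_v(1/R+t^{L-2\sigma})$. Since $L>2\sigma$ and $R$
is arbitrary, the claim follows.

By the choice of the gates there is a $v\in\PK$, independent of $t$, such that
\[ \sum_e\sum_{a_i\in e}|v(a_i)s_i-\Delta_e/m|<\epsilon/m . \]
In particular $|v(a_i)|\le C\epsilon/m$. Let $p$ be the antiderivative of $vq$
that agrees with $f$ at one vertex of $\mathcal T$. Then $\CP(p)\subset K$. By
(\ref{local}), the increment of $p$ along $\gamma_i$ tends to $v(a_i)s_i$. Summing
along paths in $\mathcal T$, we see that $|p-f|\le3\epsilon+o(1)$ at the endpoints
of every $\gamma_i$. By (\ref{Fi}) and (\ref{local}), $p$ oscillates by at most
$C\epsilon/m+o(1)$ on $E_i$. Take $m\ge C$. Since $f$ oscillates by less than
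$\epsilon$ on $E_i$, we conclude that $\|p-f\|_K\le5\epsilon+o(1)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Theorem \ref{main} holds for most continua}\label{generic sec}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $f$ be a polynomial with coefficients in $\mathbb Q[i]$, and let $j$ be a
positive integer. Let $\mathcal U_{f,j}$ be the set of continua $K$ for which some
polynomial $p$ satisfies $\CP(p)\subset K$ and $\|f-p\|_K<1/j$. This set is open.
Indeed, if $K'$ is close to $K$, move each root of $p'$ to a nearest point of
$K'$, keeping the leading coefficient and $p(0)$ fixed. This changes $p$ only
slightly on bounded sets. By Theorem \ref{main}(a), $\mathcal U_{f,j}$ contains
every polygonal arc that is not a segment, and such arcs are dense in the space of
continua. That space is complete, so the intersection of all the
$\mathcal U_{f,j}$ is a dense $G_\delta$ set.

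By Bing's theorem \cite{Bing}, the pseudo-arcs also form a dense $G_\delta$ set,
and they are full. For $K$ in both sets, the conclusion of Theorem \ref{main}
follows from Mergelyan's theorem.
\end{proof}

Both of our constructions use some geometry. Lemma \ref{sum} uses tameness to
limit the fluctuations of the random product, and a Jordan arc is not known to
have gates in general. The following question therefore remains open, even for
general Jordan arcs and closed Jordan domains.

\begin{ques}
Are line segments the only full continua $K$ for which the polynomials with
$\CP(p)\subset K$ fail to be dense in $\mathcal A(K)$?
\end{ques}

\end{document}
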